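# A short, self-contained proof of the Jochemko–Sanyal theorem on combinatorially positive valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jochemko and Sanyal proved that a translation-invariant valuation on polytopes has nonnegative $h^*$-vectors if and only if it has monotone $h^*$-vectors, if and only if it is nonnegative on open simplices. We prove this directly from the definition of a valuation. A sorting argument replaces the inclusion–exclusion theorem of Volland and McMullen. A lexicographic rule then writes $h^*(Q)$ as a sum of which $h^*(P)$ is a subsum, for $P\subseteq Q$ of any dimensions.

## 1. Introduction

Let $\Lambda$ be an additive subgroup of $\mathbb R^d$, and let $G$ be a partially ordered abelian group. A *$\Lambda$-polytope* is the convex hull of a finite, possibly empty, subset of $\Lambda$. A *valuation* is a map $\varphi$ from $\Lambda$-polytopes to $G$ with $\varphi(\varnothing)=0$ and
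$$\varphi(A)+\varphi(B)=\varphi(A\cup B)+\varphi(A\cap B)$$
whenever all four sets are $\Lambda$-polytopes.

Suppose $\varphi$ is invariant under translations by $\Lambda$. Put $h_\varnothing=0$, and for a $\Lambda$-polytope $P$ of dimension $r\ge0$ put
$$h_P(z)=(1-z)^{r+1}\sum_{n\ge0}\varphi(nP)\,z^n .$$
This is a polynomial of degree at most $r$, a fact due to McMullen [M77] and reproved in §4. Its coefficients form the *$h^*$-vector* of $P$, so that $\varphi(nP)=\sum_k h_k\binom{n+r-k}{r}$. We compare polynomials coefficientwise, and write $P^\circ$ for the relative interior of $P$.

**Theorem** (Jochemko–Sanyal [JS, Theorem 3.6]). *For a translation-invariant valuation $\varphi$, the following are equivalent.*

*(i) $h_P\le h_Q$ for all $\Lambda$-polytopes $P\subseteq Q$.*

*(ii) $h_P\ge0$ for all $\Lambda$-polytopes $P$.*

*(iii) $\varphi(\Delta^\circ):=\sum_{F}(-1)^{\dim\Delta-\dim F}\varphi(F)\ge0$ for all $\Lambda$-simplices $\Delta$, where $F$ runs over the faces of $\Delta$.*

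In [JS], $\Lambda$ is a lattice or a finite-dimensional vector space over a subfield of $\mathbb R$. The proof below works for every subgroup.

### Known proofs

For the number of lattice points, (ii) and (i) are theorems of Stanley [S80, S93]. Other proofs in that case are due to Beck and Sottile [BS] and, for (i), to Stapledon [St]. Beck, Robins and Sam [BRS] treated solid angles.

The simplest proof of the full theorem that I know is the one in [JS]. It quotes the theorem that valuations satisfy inclusion–exclusion. For vector spaces this is due to Volland [V]. For lattices it is the main result of McMullen's 21-page paper [M09], following unpublished work of Betke.

The proof in [JS] then develops the half-open decompositions of Köppe and Verdoolaege [KV] and splits into two cases:

- If $\dim P=\dim Q$, it extends a dissection of $P$ to $Q$ by the Beneath–Beyond algorithm.
- If $\dim P<\dim Q$, it passes through a chain of pyramids, with a new decomposition and a separate comparison at each step.

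The same case distinction appears in [BS] and in the sequel [JS2].

### What is new

1. **Inclusion–exclusion by sorting (§2).** The Volland–McMullen theorem gets a four-paragraph proof, the same for all $\Lambda$.
2. **One decomposition for all dimensions (§3).** An explicit rule decomposes the cones over $P$ and $Q$ at once. This removes the extension of dissections, the pyramids and the case distinction.
3. **One identity (§4).** Formula (4) gives (iii)⇒(i), (ii)⇒(iii) and polynomiality.

A reader who grants inclusion–exclusion, as [JS] does, can skip the proof in §2. What remains is two short lemmas and a geometric series. With §2 included, nothing is quoted beyond linear algebra and basic facts about support functions and relative interiors.

Half-open cones and their tilings by boxes are retained from the earlier proofs. The other ingredients are credited in §5.

## 2. Inclusion–exclusion by sorting

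**Lemma 1.** *Let $\varphi$ be a valuation. If nonempty $\Lambda$-polytopes satisfy $\sum_{j=1}^s\mathbf 1_{P_j}=\sum_{j=1}^{s'}\mathbf 1_{Q_j}$, then $\sum_j\varphi(P_j)=\sum_j\varphi(Q_j)$.*

*Proof.* Let $\sigma_P(u)=\max_{x\in P}u\cdot x$ be the support function of $P$. Recall that $\sigma_{A+B}=\sigma_A+\sigma_B$, and that $A\subseteq B$ if and only if $\sigma_A\le\sigma_B$.

*Step 1: $s=s'$, and for each $u$ the lists $(\sigma_{P_j}(u))_j$ and $(\sigma_{Q_j}(u))_j$ agree up to order.* We prove this for arbitrary real polytopes by induction on $d$, the case $d=0$ being trivial. Let $u\ne0$. By induction, the hyperplane $u\cdot x=t$ meets the same number $N(t)$ of the $P_j$ as of the $Q_j$. So $t$ occurs exactly $N(t)-\lim_{t'\downarrow t}N(t')$ times in each list. This gives $s=s'$, which also settles $u=0$.

*Step 2: a ring.* Take the free abelian group on symbols $[A]$, one for each nonempty $\Lambda$-polytope, with product $[A][B]=[A+B]$. Let $R$ be the quotient of this commutative ring by the relations
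$$([K]-[A])([K]-[B])=0,\qquad K=\operatorname{conv}(A\cup B).\tag{1}$$
We claim that $\varphi$ induces an additive map $R\to G$. For this it suffices that, for every nonempty $\Lambda$-polytope $X$,
$$\begin{aligned}(X+K+A)\cup(X+K+B)&=X+2K,\\ (X+K+A)\cap(X+K+B)&=X+A+B.\end{aligned}$$
A point of $2K$ has the form $ta+(2-t)b$ with $a\in A$, $b\in B$ and $0\le t\le2$. It lies in $K+A$ if $t\ge1$, and in $K+B$ otherwise. This gives the union. The intersection contains $X+A+B$, and its support function is at most
$$\sigma_X+\max(\sigma_A,\sigma_B)+\min(\sigma_A,\sigma_B)=\sigma_{X+A+B}.$$

*Step 3: every $[P]$ is a unit of $R$.* Points are units, since $[v][-v]=1$. For $P=\operatorname{conv}(v_1,\dots,v_m)$ we claim that
$$\prod_{i=1}^m([P]-[v_i])=0.$$
This is clear for $m=1$. For $m>1$, let $P'=\operatorname{conv}(v_1,\dots,v_{m-1})$. By induction, the product of the first $m-1$ factors vanishes modulo $[P]-[P']$. By (1), the last factor annihilates $[P]-[P']$. This proves the claim. Expanding the product shows that $[P]$ divides the unit $\prod_i[v_i]$.

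*Step 4: sorting.* Let $L$ be the additive group of functions $\sigma_A-\sigma_X$, with $A,X$ nonempty $\Lambda$-polytopes. Since support functions determine polytopes, $e(\sigma_A-\sigma_X)=[A][X]^{-1}$ is a well-defined homomorphism $L\to R^\times$. Any $f,g\in L$ can be written as $\sigma_A-\sigma_X$ and $\sigma_B-\sigma_X$ with the same $X$. Then $\max(f,g)=\sigma_K-\sigma_X$ and $\min(f,g)=f+g-\max(f,g)$ lie in $L$. Dividing (1) by $[K][X]$ gives
$$e(f)+e(g)=e(\min(f,g))+e(\max(f,g)).$$
So replacing two entries of a list $(f_1,\dots,f_s)$ by their minimum and maximum preserves $\sum_je(f_j)$. Bubble sort is a fixed sequence of such replacements, so it sorts the list at every $u$ simultaneously. By Step 1, it turns $(\sigma_{P_j})_j$ and $(\sigma_{Q_j})_j$ into the same list. Hence $\sum_j[P_j]=\sum_j[Q_j]$ in $R$. Now apply $\varphi$. ∎

Thus $\varphi$ extends additively to integer combinations of indicator functions of $\Lambda$-polytopes. We write $\varphi(Y)$ whenever $\mathbf 1_Y$ is such a combination. This is additive on finite disjoint unions, and it is translation-invariant if $\varphi$ is. It agrees with the notation in (iii), because inclusion–exclusion over the vanishing barycentric coordinates gives $\mathbf 1_{\Delta^\circ}=\sum_F(-1)^{\dim\Delta-\dim F}\mathbf 1_F$.

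## 3. One decomposition for a chain of polytopes

Fix any list $v_1,\dots,v_m\in\Lambda$. Put $a_i=(v_i,1)\in\mathbb R^{d+1}$, and call the last coordinate the *height*. Let $V$ be the span of the $a_i$. For $1\le p\le m$ put
$$P_p=\operatorname{conv}(v_1,\dots,v_p),\qquad C_p=\mathbb R_{\ge0}a_1+\dots+\mathbb R_{\ge0}a_p .$$

An *expression* of $x\in C_m$ is a vector $\lambda\in\mathbb R_{\ge0}^m$ with $x=\sum_i\lambda_ia_i$. The expressions of $x$ form a compact set, since $\sum_i\lambda_i$ is the height of $x$. Minimize $\lambda_m$, then $\lambda_{m-1}$, and so on. This selects a unique *reduced* expression of $x$. Let $S(x)$ be its support.

**Lemma 2.**

*(a) If $x\in C_p$, then $S(x)\subseteq\{1,\dots,p\}$.*

*(b) Every $\mu\in\mathbb R^m_{\ge0}$ supported in $S(x)$ is the reduced expression of $\sum_i\mu_ia_i$. The vectors $a_i$, $i\in S(x)$, are linearly independent.*

*Proof.* Part (a) is immediate. For (b), let $\lambda$ be the reduced expression of $x$. If $\mu'$ were a better expression of the same point than $\mu$, then for small $\varepsilon>0$ the vector $\lambda+\varepsilon(\mu'-\mu)$ would be a better expression of $x$ than $\lambda$. A linear dependence, split into its positive and negative parts, would give two reduced expressions of one point. ∎

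By (b), grouping the points $y\in P_m$ according to $S((y,1))$ partitions $P_m$ into finitely many relatively open $\Lambda$-simplices. If one of them meets a face of $P_m$, it lies in that face. So $P_m^\circ$ is a union of some of them. Since the list was arbitrary, $\varphi(P^\circ)$ is defined for every $\Lambda$-polytope $P$, and
$$\text{(iii) implies }\varphi(P^\circ)\ge0.\tag{2}$$

Call $B$ a *basis* if $B=S(x)$ for some $x\in C_m$ and the vectors $a_i$, $i\in B$, span $V$. Let $\ell^B_i$, $i\in B$, be the corresponding coordinate functions on $V$. Define
$$I_B=\{i\in B:\ \text{the first nonzero term of }\ell_i^B(a_1),\dots,\ell_i^B(a_m)\text{ is negative}\},$$
$$H_B=\Big\{\sum_{i\in B}\lambda_ia_i:\ \lambda_i\ge0\text{ for }i\in B,\ \ \lambda_i>0\text{ for }i\in I_B\Big\}.$$
Write $B_p=B\cap\{1,\dots,p\}$. By Lemma 2, $H_B\cap C_p$ consists of the points of $H_B$ with $\lambda_i=0$ for $i>p$. It is therefore nonempty exactly when $I_B\subseteq B_p$.

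**Lemma 3.**

*(a) The sets $H_B$ partition $C_m$.*

*(b) If $H_B$ meets $C_p$, then $|B_p|=\dim P_p+1$.*

*Proof.* For $x\in C_m$ put
$$x_p(\varepsilon)=x+\varepsilon a_1+\varepsilon^2a_2+\dots+\varepsilon^pa_p .$$
Let $\ell$ be a linear form on $V$. For small $\varepsilon>0$, the number $\ell(x_p(\varepsilon))$ has the sign of the first nonzero term of
$$\ell(x),\ \ell(a_1),\ \dots,\ \ell(a_p),\tag{3}$$
and it is zero if there is no such term.

(a) Fix $x$, take $p=m$, and let $\varepsilon$ be small. If $\ell\neq0$, then (3) has a nonzero term. So $x_m(\varepsilon)$ avoids the finitely many proper subspaces of $V$ spanned by subsets of the $a_i$, and $S(x_m(\varepsilon))$ is a basis. By Lemma 2(b), it equals a given basis $B$ if and only if $\ell_i^B(x_m(\varepsilon))>0$ for all $i\in B$. By (3), this says exactly that $x\in H_B$.

(b) Let $x\in H_B\cap C_p$. By (3), all $B$-coordinates of $x_p(\varepsilon)$ are nonnegative for small $\varepsilon$. By Lemma 2(b), they form its reduced expression. Since $x_p(\varepsilon)\in C_p$, Lemma 2(a) gives $\ell_i^B(x_p(\varepsilon))=0$ for $i\in B\setminus B_p$. For these forms $\ell_i^B$, all terms of (3) therefore vanish. So $a_1,\dots,a_p$ lie in the span of the independent vectors $a_i$, $i\in B_p$, and $|B_p|=\dim C_p=\dim P_p+1$. ∎

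## 4. The formula and the theorem

Let $\varphi$ be a translation-invariant valuation. For $Y\subseteq\mathbb R^d\times\mathbb R_{\ge0}$, let $Y^{(n)}\subseteq\mathbb R^d$ be its slice at height $n$. Put
$$\Phi(Y)=\sum_{n\ge0}\varphi(Y^{(n)})z^n$$
whenever all terms are defined. Then $\Phi(Y+a_i)=z\Phi(Y)$ and $\Phi(C_p)=\sum_n\varphi(nP_p)z^n$.

For a subset $T$ of a basis, define
$$\Box_T=\Big\{\sum_{i\in T}t_ia_i:\ 0<t_i<1\Big\},\qquad \beta_T(z)=\Phi(\Box_T),$$
where $\Box_\varnothing=\{0\}$.

Each nonempty slice $\Box_T^{(n)}$ is the relative interior of the image of $\{t\in[0,1]^T:\sum t_i=n\}$ under $t\mapsto\sum t_iv_i$. This section of the cube has only $0/1$ vertices: a point with one non-integer coordinate has two, and can be moved both ways by trading one against the other. So the image is a $\Lambda$-polytope. Hence $\beta_T$ is defined, and by (2), **condition (iii) implies $\beta_T\ge0$.**

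**Proposition.** *For $1\le p\le m$,*
$$h_{P_p}(z)=\sum_{\substack{B\text{ a basis},\ T\subseteq B\\ I_B\cup T\subseteq\{1,\dots,p\}}} z^{|I_B\setminus T|}\,\beta_T(z).\tag{4}$$
*Only the range of summation depends on $p$.*

*Proof.* Suppose $I_B\subseteq B_p$. Classify the points of $H_B\cap C_p$ by the integer parts $k_i$ of their coordinates and by the set $T\subseteq B_p$ where the coordinates are not integers. This partitions $H_B\cap C_p$ into the sets
$$\Box_T+\sum_{i\in B_p}k_ia_i,\qquad T\subseteq B_p,\quad k_i\in\mathbb Z_{\ge0},\quad k_i\ge1\text{ for }i\in I_B\setminus T.$$
Each slice meets only finitely many of them. Summing the geometric series gives
$$(1-z)^{|B_p|}\,\Phi(H_B\cap C_p)=\sum_{T\subseteq B_p}z^{|I_B\setminus T|}\beta_T(z).$$
By Lemma 3(b), the exponent on the left is $\dim P_p+1$. Now sum over $B$ and use Lemma 3(a). ∎

**Polynomiality.** Take $p=m$ in (4). A term with $T\ne\varnothing$ has degree less than $|I_B\cup T|\le|B|$. A term with $T=\varnothing$ has degree at most $|I_B|$, and $I_B\ne B$ because $\sum_i\ell^B_i(a_1)=1$. So $h_{P_m}$ is a polynomial of degree at most $|B|-1=\dim P_m$.

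**Proof of the Theorem.**

(iii)⇒(i). We may assume $Q\neq\varnothing$. List the vertices of $P$ first, and then the remaining vertices of $Q$. By (4), $h_Q$ is a sum of nonnegative terms, and $h_P$ is a subsum. (For $P=\varnothing$, take the empty subsum.)

(i)⇒(ii). Compare $P$ with $\varnothing$.

(ii)⇒(iii). If $\Delta$ is a point, then $h_\Delta=\varphi(\Delta^\circ)$. Otherwise let $v_1,\dots,v_{r+1}$ be the vertices of $-\Delta$, where $r\geq 1$. The only basis is $B=\{1,\dots,r+1\}$, and $I_B=\varnothing$. So (4) reads $h_{-\Delta}=\sum_{T\subseteq B}\beta_T$. Only the box $\Box_B$ reaches height $r$. Substituting $t_i=1-s_i$ shows that its slice there is $v_1+\dots+v_{r+1}+\Delta^\circ$. Hence $\varphi(\Delta^\circ)$ is the coefficient of $z^r$ in $h_{-\Delta}$, which is nonnegative. ∎

**Example.** Take the list $(0,0),(1,1),(1,0),(0,1)$, so that $P_2$ is a diagonal of the square $P_4$. The bases are $123$ and $124$, with $I_{123}=\varnothing$ and $I_{124}=\{4\}$. Since $\beta_T=0$ when $|T|=1$, formula (4) reads
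$$h_{P_4}=\underbrace{\beta_\varnothing+\beta_{12}}_{h_{P_2}}+\beta_{13}+\beta_{23}+\beta_{123}+z\beta_\varnothing+z\beta_{12}+\beta_{14}+\beta_{24}+\beta_{124}.$$
For the number of lattice points this is $1+z$. For the Euler characteristic, $\beta_\varnothing=1$, $\beta_{ij}=-z$ and $\beta_{ijk}=z+z^2$, and the sum is $(1-z)^2$.

## 5. Sources of the ingredients

The statement of Lemma 1 is the extension theorem of [V, M09]. Step 1 of its proof is Hadwiger's construction of the Euler characteristic [H]. The identity and the invertibility in Step 3 are known in the ring of indicator functions; see [PK] and the survey [C]. Here they are derived from the two-set axiom alone. Step 4 is the familiar uncrossing argument for valuations on a distributive lattice. To my knowledge, these have not previously been combined to prove the extension theorem.

The sets $S(x)$ are the faces of the placing triangulation [DRS]. The perturbation in Lemma 3 is the lexicographic rule of linear programming [DOW], and Lemma 3(a) is a half-open decomposition in the sense of [KV]. For lattice points, the idea of restricting a decomposition of the larger cone to the smaller one appears in [BS]. Lemma 3(b) shows that the lexicographic rule achieves this for every $p$ at once.

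Evaluating $\varphi$ on slices of boxes comes from [JS], as does the use of the top coefficient for (ii)⇒(iii). Formula (4) is a nested version, for valuations, of the box formula of Betke and McMullen [BM].

## References

[BM] U. Betke, P. McMullen, Lattice points in lattice polytopes, *Monatsh. Math.* 99 (1985), 253–265.

[BRS] M. Beck, S. Robins, S. V. Sam, Positivity theorems for solid-angle polynomials, *Beiträge Algebra Geom.* 51 (2010), 493–507.

[BS] M. Beck, F. Sottile, Irrational proofs for three theorems of Stanley, *European J. Combin.* 28 (2007), 403–409; arXiv:math/0501359.

[C] F. Castillo, A pithy look at the polytope algebra, arXiv:2111.02820.

[DOW] G. B. Dantzig, A. Orden, P. Wolfe, The generalized simplex method for minimizing a linear form under linear inequality restraints, *Pacific J. Math.* 5 (1955), 183–195.

[DRS] J. A. De Loera, J. Rambau, F. Santos, *Triangulations*, Springer, 2010.

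[H] H. Hadwiger, Eulers Charakteristik und kombinatorische Geometrie, *J. Reine Angew. Math.* 194 (1955), 101–110.

[JS] K. Jochemko, R. Sanyal, Combinatorial positivity of translation-invariant valuations and a discrete Hadwiger theorem, *J. Eur. Math. Soc.* 20 (2018), 2181–2208; arXiv:1505.07440.

[JS2] K. Jochemko, R. Sanyal, Combinatorial mixed valuations, arXiv:1605.07431.

[KV] M. Köppe, S. Verdoolaege, Computing parametric rational generating functions with a primal Barvinok algorithm, *Electron. J. Combin.* 15 (2008), R16.

[M77] P. McMullen, Valuations and Euler-type relations on certain classes of convex polytopes, *Proc. London Math. Soc.* 35 (1977), 113–135.

[M09] P. McMullen, Valuations on lattice polytopes, *Adv. Math.* 220 (2009), 303–323.

[PK] A. V. Pukhlikov, A. G. Khovanskii, Finitely additive measures of virtual polytopes, *St. Petersburg Math. J.* 4 (1993), 337–356.

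[S80] R. P. Stanley, Decompositions of rational convex polytopes, *Ann. Discrete Math.* 6 (1980), 333–342.

[S93] R. P. Stanley, A monotonicity property of $h$-vectors and $h^*$-vectors, *European J. Combin.* 14 (1993), 251–258.

[St] A. Stapledon, A geometric interpretation of Stanley's monotonicity theorem, arXiv:0807.3543.

[V] W. Volland, Ein Fortsetzungssatz für additive Eipolyederfunktionale im euklidischen Raum, *Arch. Math.* 8 (1957), 144–149.
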